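\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\begin{document}

\title[Cartan determinants of braided tensor categories]{Cartan determinants of braided tensor categories in positive characteristic}
\author{Claude}
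\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Cartan determinant of a braided finite tensor category in characteristic $p>0$ is either zero or, up to sign, a power of $p$. This extends Brauer's theorem on group algebras to all finite-dimensional quasitriangular Hopf algebras. More generally, in the Grothendieck ring of a braided tensor category modulo any tensor ideal, every torsion element of order prime to the characteristic is nilpotent. The proofs need only a natural isomorphism $X\otimes Y\cong Y\otimes X$. Without one, the nilpotence statement fails, and we obtain only partial results on the determinant.
\end{abstract}

\maketitle

\section*{Introduction}
In this note we determine which primes can divide a nonzero Cartan determinant of a braided finite tensor category. For group algebras the answer is a basic result of modular representation theory, due to Brauer \cite{Br}:

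\begin{thm}\label{T:B}
Let $G$ be a finite group and $\kk$ an algebraically closed field of characteristic $p>0$. The determinant of the Cartan matrix of $\kk G$ is a power of $p$.
\end{thm}

For other Hopf algebras the determinant can vanish, as it does for the restricted enveloping algebra of $\mathfrak{sl}_2$ (cf. \cite{Lo}). The natural extension of Theorem \ref{T:B} therefore takes the following form.

\begin{question}\label{Q}
Let $\cC$ be a finite tensor category over an algebraically closed field $\kk$ of characteristic $p\ge 0$, with Cartan matrix $C$.
\begin{enumerate}
\item If $\det C\ne 0$, is $p$ the only prime that can divide $\det C$?
\item If $\cC$ is not semisimple, does $\det C$ vanish in $\kk$?
\end{enumerate}
\end{question}

Lorenz \cite{Lo} answered Question \ref{Q}(2) affirmatively for Hopf algebras whose squared antipode is inner. Etingof and Ostrik \cite[Theorem 2.16]{EO} extended this to every $\cC$ whose double dual is isomorphic to the identity as an additive functor, which includes all braided categories. In characteristic zero their theorem also disposes of Question \ref{Q}(1) for these categories. In characteristic $p>0$ it shows that $p$ divides $\det C$, but it says nothing about other primes. The standard proofs of Theorem \ref{T:B} use subgroups and ordinary characters, which a general tensor category does not have. Outside group theory, the results on Question \ref{Q}(1) known to us come from explicit Cartan matrices, notably those of the symmetric categories $\mathrm{Ver}_{p^n}$ of Benson, Etingof and Ostrik \cite{BEO}.

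We give an affirmative answer to Question \ref{Q}(1) for all braided finite tensor categories (Theorem \ref{T:Det}). It follows from a nilpotence theorem that holds for every tensor ideal and in every characteristic (Theorem \ref{T:Nil}). We do not settle Question \ref{Q} for arbitrary $\cC$. Corollary \ref{C:Non} covers some categories without a braiding, and Example \ref{E} shows that the nilpotence theorem does not extend to all of them.

Our tool is a variant of the cyclic Adams operations, which go back to Atiyah \cite{At}, Kervaire \cite{Ke} and Benson \cite{Be}; see also \cite{BMTW}. Deducing the nilpotence of torsion from such operations is a classical argument in the theory of $\lambda$-rings, and it also underlies the proof of May's nilpotence conjecture in \cite{MNN}. These constructions use an action of a finite permutation group on tensor powers, so they apply to symmetric categories. In a braided category the rotation of $X^{\otimes \ell}$ generally does not have order $\ell$. We observe that the part of the structure needed for nilpotence survives, and that not even the hexagon axioms are required.

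Section \ref{S:1} constructs the operation, and Section \ref{S:2} contains the theorems and their consequences for Hopf algebras. Our conventions for tensor categories are those of \cite{EGNO}.

\section{Preliminary}\label{S:1}
Throughout, $\kk$ is an algebraically closed field of characteristic $p\ge0$ and $\cC$ is a tensor category over $\kk$. Thus $\cC$ is a locally finite $\kk$-linear abelian rigid monoidal category with $\End(\one)=\kk$, and its tensor product is exact in each variable. We suppress the associativity and unit constraints. The Grothendieck ring $\Gr(\cC)$ is the free abelian group on the classes of simple objects. In particular, it is torsion-free.

We call $\cC$ \emph{almost braided} if there are isomorphisms
\[
c_{X,Y}\colon X\otimes Y\to Y\otimes X
\]
that are natural in $X$ and $Y$. No other condition is imposed on them. In this case $\Gr(\cC)$ is commutative. Braided categories are almost braided. So is the category of finite-dimensional modules over an \emph{almost cocommutative} Hopf algebra $H$, that is, one with an invertible $R\in H\otimes H$ satisfying $\Delta^{\mathrm{op}}(h)=R\Delta(h)R^{-1}$ for all $h\in H$.

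A \emph{tensor ideal} of $\cC$ is a full subcategory $\cI$ closed under isomorphisms, finite direct sums, direct summands, and tensor products on either side with objects of $\cC$. The differences $[P]-[Q]$ with $P,Q\in\cI$ form an ideal of $\Gr(\cC)$, which we denote by $[\cI]$.

Suppose $\cC$ is finite, with simple objects $L_1,\dots,L_r$ and their projective covers $P_1,\dots,P_r$. Its \emph{Cartan matrix} is $C=([P_i:L_j])$. The projective objects form a tensor ideal $\cP$ \cite[Proposition 2.1]{EO}, and the cokernel of the Cartan map is the \emph{stable Grothendieck ring} $\Gr(\cC)/[\cP]$. This ring is finite exactly when $\det C\neq0$, and then
\begin{equation}\label{Order}
|\det C|=|\Gr(\cC)/[\cP]|.
\end{equation}

The first lemma is the argument of Lorenz \cite{Lo} and of \cite[Theorem 2.16]{EO}; see also \cite[Lemma 1.1]{NW} for the vanishing of traces in the Hopf case. We repeat it to check that the hexagon axioms play no role.

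\begin{lem}\label{L:Trace}
If $\cC$ is finite, almost braided and not semisimple, then $\det C=0$ in $\kk$.
\end{lem}
\begin{proof}
For $X\in\cC$, let $u_X\colon X\to X^{**}$ be the composite
\[
u_X=(\ev_X\otimes\id_{X^{**}})\circ(c_{X,X^*}\otimes\id_{X^{**}})\circ(\id_X\otimes\coev_{X^*}).
\]
The naturality of $c$ in both variables makes $u$ a natural transformation. Hence the quantum trace
\[
t(X)=\ev_{X^*}\circ(u_X\otimes\id_{X^*})\circ\coev_X\in\End(\one)=\kk
\]
is additive on short exact sequences \cite[Proposition 4.7.5]{EGNO}. Moreover, $t(\one)\neq0$ because $c_{\one,\one}$ is invertible.

If $t(P)\ne0$ for a projective object $P$, then $\one$ is a direct summand of the projective object $P\otimes P^*$. Every object $X=X\otimes\one$ is then projective, contrary to the hypothesis. So $t(P_i)=0$ for all $i$, and $(t(L_j))_j\in\kk^r$ is a nonzero vector in the kernel of $C$.
\end{proof}

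For the rest of this section, fix a prime $\ell\neq p$. The group $\mu_\ell\subset\kk^\times$ of $\ell$-th roots of unity has order $\ell$. Choose a set $T\subset\kk^\times$ of representatives for the cosets of $\mu_\ell$.

Let $f$ be an automorphism of an object $M\in\cC$. Since $\End(M)$ is finite-dimensional, $M$ is the direct sum of the generalized eigenobjects $M_a=\ker(f-a)^N$ with $N\gg0$, where $a\in\kk^\times$. Put
\[
M_T=\bigoplus_{a\in T}M_a,\qquad \psi(M,f)=[M]-\ell\,[M_T]\in\Gr(\cC).
\]
Taking generalized eigenobjects is exact. So for an $f$-stable subobject $M'\subset M$, with the induced automorphisms also written $f$, we have
\begin{equation}\label{Add}
\psi(M,f)=\psi(M',f)+\psi(M/M',f).
\end{equation}

The next lemma replaces the fact that a regular character of a cyclic group vanishes on a generator.

\begin{lem}\label{L:Free}
Suppose $M=\bigoplus_{j\in\ZZ/\ell}M^{j}$ and $f(M^j)=M^{j+1}$ for all $j$. Then $\psi(M,f)=0$.
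\end{lem}
\begin{proof}
Let $\zeta$ generate $\mu_\ell$, and let $z$ be the automorphism of $M$ acting on $M^j$ by $\zeta^j$. Then $zf=\zeta fz$, so
\[
(f-\zeta^{-1}a)\,z=\zeta^{-1}z\,(f-a)\qquad\text{for all } a\in\kk^\times.
\]
Thus $z$ maps $M_a$ isomorphically onto $M_{\zeta^{-1}a}$, and $[M_a]$ depends only on the coset $a\mu_\ell$. Summing over $a$ gives $[M]=\ell\,[M_T]$.
\end{proof}

Now assume that $\cC$ is almost braided. For objects $V_1,\dots,V_\ell$, the \emph{rotation}
\[
\rho=c_{V_1,\,V_2\otimes\cdots\otimes V_\ell}\colon\
V_1\otimes V_2\otimes\cdots\otimes V_\ell\longrightarrow V_2\otimes\cdots\otimes V_\ell\otimes V_1
\]
is an isomorphism that is natural in each $V_i$. When all $V_i$ equal $X$, it is an automorphism $\rho_X$ of $X^{\otimes\ell}$. We define
\begin{equation}\label{Psi}
\Psi(X)=\psi(X^{\otimes\ell},\rho_X)=[X]^\ell-\ell\,[(X^{\otimes\ell})_T].
\end{equation}
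If $\cC$ is symmetric and $1\in T$, this is a cyclic Adams operation of the kind considered in \cite{At,Ke,Be}. In general it depends on $T$, and we do not claim that it is multiplicative. We need only the following two properties.

\begin{lem}\label{L:Additive}
The function $\Psi$ is additive on short exact sequences. Hence it induces a homomorphism of abelian groups $\Psi\colon\Gr(\cC)\to\Gr(\cC)$.
\end{lem}
\begin{proof}
Let $0\to X_0\to X\to X_1\to0$ be exact, and put $Y_0=X_0$ and $Y_1=X$. For a word $\epsilon=(\epsilon_1,\dots,\epsilon_\ell)\in\{0,1\}^\ell$, write $|\epsilon|=\sum_i\epsilon_i$ and
\[
X_\epsilon=X_{\epsilon_1}\otimes\cdots\otimes X_{\epsilon_\ell},\qquad
Y_\epsilon=Y_{\epsilon_1}\otimes\cdots\otimes Y_{\epsilon_\ell}.
\]
By exactness of the tensor product, $Y_\epsilon$ is a subobject of $X^{\otimes\ell}$ and $X_\epsilon$ is a quotient of $Y_\epsilon$. The subobjects $F_m=\sum_{|\epsilon|\le m}Y_\epsilon$, with $F_{-1}=0$, form the tensor product filtration of $X^{\otimes\ell}$. For $|\epsilon|=m$, the map $Y_\epsilon\to F_m/F_{m-1}$ factors through $X_\epsilon$, and these maps give an isomorphism
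\begin{equation}\label{Graded}
\bigoplus_{|\epsilon|=m}X_\epsilon\ \cong\ F_m/F_{m-1}.
\end{equation}

Let $\epsilon'=(\epsilon_2,\dots,\epsilon_\ell,\epsilon_1)$. By naturality with respect to $X_0\to X$, the automorphism $\rho_X$ restricts to the rotation $Y_\epsilon\to Y_{\epsilon'}$, so it preserves each $F_m$. By naturality with respect to $X\to X_1$, the automorphism induced on \eqref{Graded} acts on the summand $X_\epsilon$ as the rotation $X_\epsilon\to X_{\epsilon'}$.

We now apply \eqref{Add}. The layers $m=0$ and $m=\ell$ contribute $\Psi(X_0)$ and $\Psi(X_1)$. For $0<m<\ell$, the words with $|\epsilon|=m$ are not constant. Since $\ell$ is prime, each of their orbits under $\epsilon\mapsto\epsilon'$ has exactly $\ell$ elements, and it contributes zero by Lemma \ref{L:Free}. Therefore $\Psi(X)=\Psi(X_0)+\Psi(X_1)$.
\end{proof}

\begin{lem}\label{L:Cong}
Let $\cI$ be a tensor ideal of $\cC$, possibly $\cC$ itself. Then
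\[
x^\ell-\Psi(x)\in\ell\,[\cI]\qquad\text{for all } x\in[\cI].
\]
\end{lem}
\begin{proof}
Write $x=[P]-[Q]$ with $P,Q\in\cI$. By Lemma \ref{L:Additive} and \eqref{Psi},
\[
x^\ell-\Psi(x)=\big(x^\ell-[P]^\ell+[Q]^\ell\big)+\ell\,\big([(P^{\otimes\ell})_T]-[(Q^{\otimes\ell})_T]\big).
\]
The ring $\Gr(\cC)$ is commutative, so the first bracket lies in $\ell\,[\cI]$ by the binomial theorem. (For $\ell=2$ it equals $2[Q]^2-2[P][Q]$.) The objects $(P^{\otimes\ell})_T$ and $(Q^{\otimes\ell})_T$ are direct summands of objects of $\cI$, so they also belong to $\cI$.
\end{proof}

\section{Main results}\label{S:2}
We begin with the nilpotence theorem, in which $\cC$ need not be finite.

\begin{thm}\label{T:Nil}
Let $\cI$ be a tensor ideal of an almost braided tensor category $\cC$, and let $\ell\neq p$ be a prime. If $x\in\Gr(\cC)$ and $\ell^ax\in[\cI]$ with $a\ge1$, then
\[
x^{(\ell+1)^a}\in[\cI].
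\]
Consequently, every element of $\Gr(\cC)/[\cI]$ whose additive order is finite and not divisible by $p$ is nilpotent.
\end{thm}
\begin{proof}
Lemma \ref{L:Cong}, applied to $\ell^ax$, gives $y\in[\cI]$ with
\[
\ell^{a\ell}x^\ell-\ell^a\Psi(x)=\ell y.
\]
As $\Gr(\cC)$ is torsion-free, we may divide by $\ell$. Since $a\ell-1\ge a$, we obtain
\begin{equation}\label{Key}
\ell^{a-1}\Psi(x)=\ell^{a\ell-1}x^\ell-y\in[\cI].
\end{equation}
Lemma \ref{L:Cong} for the ideal $\cC$ gives $w\in\Gr(\cC)$ with $x^\ell=\Psi(x)+\ell w$. Together with \eqref{Key}, this yields
\[
\ell^{a-1}x^{\ell+1}=x\cdot\ell^{a-1}\Psi(x)+(\ell^ax)\,w\in[\cI].
\]
The first assertion follows by induction on $a$. For the second, write the element as the sum of its primary components. Each of them is nilpotent, and the ring is commutative.
\end{proof}

We will apply this to multiples of the identity element.

\begin{lem}\label{L:Unit}
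Let $\cI$ be a tensor ideal of an almost braided tensor category $\cC$. If $[\one]$ has finite additive order $n$ in $\Gr(\cC)/[\cI]$, then no prime other than $p$ divides $n$.
\end{lem}
\begin{proof}
Suppose $n=\ell^an'$, where $\ell\ne p$ is prime, $a\ge1$ and $\ell\nmid n'$. By Theorem \ref{T:Nil}, the element $n'[\one]$ is nilpotent modulo $[\cI]$. So $n$ divides a power of $n'$, which is impossible since $\ell\mid n$.
\end{proof}

This answers Question \ref{Q} for almost braided categories.

\begin{thm}\label{T:Det}
Let $\cC$ be an almost braided finite tensor category over $\kk$, for instance a braided one, with Cartan matrix $C$. Exactly one of the following holds:
\begin{enumerate}
\item $\cC$ is semisimple, and $\det C=1$;
\item $\det C=0$;
\item $p>0$, and $\det C=\pm p^{a}$ for some $a\ge1$.
\end{enumerate}
\end{thm}
\begin{proof}
If $\cC$ is semisimple, then $C$ is the identity matrix. Assume that $\cC$ is not semisimple and that $\det C\neq0$. By Lemma \ref{L:Trace}, we have $p>0$ and $p\mid\det C$. The ring $\Gr(\cC)/[\cP]$ is finite, and by Lemma \ref{L:Unit} its identity element has $p$-power additive order. Hence its additive group is a $p$-group, and \eqref{Order} gives $|\det C|=p^a$.
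\end{proof}

When $\det C=0$, the stable Grothendieck ring can have nonzero torsion prime to $p$. For example, for odd $p$ each nonsimple block of the restricted enveloping algebra of $\mathfrak{sl}_2$ has Cartan matrix $\left(\begin{smallmatrix}2&2\\2&2\end{smallmatrix}\right)$, and so contributes an element of order $2$. Thus ``nilpotent'' cannot be replaced by ``zero'' in Theorem \ref{T:Nil}. The next theorem says that the stable Grothendieck ring nevertheless has no isolated points in characteristic $\ell\neq p$. We write $\overline{\ZZ}$ for the ring of algebraic integers.

\begin{thm}\label{T:Lift}
Let $\cC$ be an almost braided finite tensor category. Let $\mathfrak m$ be a maximal ideal of $\Gr(\cC)$ that contains $[\cP]$ and has residue characteristic $\ell\neq p$. Then there is a unital ring homomorphism $\chi\colon\Gr(\cC)\to\overline{\ZZ}$ with
\[
[\cP]\subset\ker\chi\subset\mathfrak m.
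\]
\end{thm}
\begin{proof}
Put $A=\Gr(\cC)/[\cP]$, and let $J$ be its ideal of torsion elements. An element of $\ell$-power order is nilpotent by Theorem \ref{T:Nil}, so it lies in $\mathfrak m/[\cP]$. An element of order prime to $\ell$ lies there too, since $A/(\mathfrak m/[\cP])$ has characteristic $\ell$. Hence $\mathfrak m$ determines a maximal ideal of $A/J$. Choose a minimal prime $\mathfrak q$ of $A/J$ inside it.

The ring $A/J$ is free of finite rank over $\ZZ$, and the elements of $\mathfrak q$ are zero divisors. Therefore $\mathfrak q\cap\ZZ=0$. So $(A/J)/\mathfrak q$ is a domain of characteristic zero that is finite over $\ZZ$, and it embeds in $\overline{\ZZ}$. The resulting homomorphism from $\Gr(\cC)$ has the required kernel.
\end{proof}

Theorem \ref{T:Det} passes to some categories that are not almost braided. Recall that a module category $\cM$ over a finite tensor category $\cD$ is \emph{exact} if $P\otimes M$ is projective for every projective $P\in\cD$ and every $M\in\cM$. As in \cite{EO}, we assume that $\cM$ has finitely many simple objects. The \emph{principal block} of $\cD$ is the block containing $\one$.

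\begin{cor}\label{C:Non}
Let $p>0$, and let $\cD$ be a finite tensor category satisfying one of the following conditions:
\begin{enumerate}
\item the principal block of $\cD$ has nonsingular Cartan matrix and lies in an almost braided tensor subcategory of $\cD$;
\item the Drinfeld center $\cZ(\cD)$ has nonsingular Cartan matrix.
\end{enumerate}
Then the Cartan determinant of $\cD$, and that of every exact module category over $\cD$, is a power of $p$ up to sign.
\end{cor}
\begin{proof}
We first show that there are projective objects $P,Q\in\cD$ and $a\ge0$ with
\begin{equation}\label{Unit}
p^a[\one]=[P]-[Q]\quad\text{in }\Gr(\cD).
\end{equation}
In case (1), let $\cC$ be the given subcategory, and let $\cI$ consist of the objects of $\cC$ that are projective in $\cD$. This is a tensor ideal of $\cC$ containing the projective objects of the principal block. By nonsingularity, a nonzero multiple of $[\one]$ lies in $[\cI]$, and Lemma \ref{L:Unit} gives \eqref{Unit}.

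In case (2), Lemma \ref{L:Unit} gives such a relation in the braided finite tensor category $\cZ(\cD)$. The forgetful functor $\cZ(\cD)\to\cD$ is a surjective tensor functor, so it preserves projective objects \cite[Corollary 7.13.11 and Theorem 6.1.16]{EGNO}. Applying it gives \eqref{Unit}.

Now let $\cM$ be an exact module category over $\cD$, for instance $\cD$ itself. For $M\in\cM$ we have $p^a[M]=[P\otimes M]-[Q\otimes M]$, and both objects on the right are projective. So the cokernel of the Cartan map of $\cM$ is killed by $p^a$, and it is a finite $p$-group.
\end{proof}

The subcategory in condition (1) exists whenever $\cD$ is graded by a group and its neutral component is braided. Condition (2) depends only on the Morita class of $\cD$. For general $\cD$ our method stops here, because Theorem \ref{T:Nil} can fail even when the Grothendieck ring is commutative.

\begin{example}\label{E}
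Let $H$ be the complex Hopf algebra generated by $g,x,y$, with relations
\[
g^4=1,\qquad x^2=y^2=0,\qquad gx=i\,xg,\qquad gy=-yg,
\]
where $g$ is group-like, $\Delta(x)=x\otimes1+g^2\otimes x$ and $\Delta(y)=y\otimes1+g\otimes y$. Let $\cC$ be the tensor category of finite-dimensional $H$-modules whose composition factors are one-dimensional. Then $\Gr(\cC)=\ZZ[z]/(z^4-1)$, where $z$ is the class of the character $g\mapsto i$.

Let $H_x$ and $H_y$ be the $8$-dimensional Hopf subalgebras generated by $g,x$ and by $g,y$. Let $\cI$ consist of the modules $M\oplus N$ in $\cC$ with $M$ projective over $H_x$ and $N$ projective over $H_y$. By the Krull--Schmidt theorem, $\cI$ is closed under direct summands, so it is a tensor ideal. The indecomposable projective modules over $H_x$ and $H_y$ have classes $z^j(1+z)$ and $z^j(1+z^2)$, respectively. Each of them extends to an object of $\cC$ by letting the remaining generator act as zero. Hence
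\[
\Gr(\cC)/[\cI]=\ZZ[z]/(1+z,\,1+z^2)\cong\ZZ/2,
\]
and the identity is a torsion element that is not nilpotent. The ideal $\cI$ is not an ideal of projective objects, so this example does not decide Question \ref{Q}.
\end{example}

We end with the consequences for Hopf algebras. Lorenz \cite{Lo} showed that $p$ divides the dimension of every projective module over a nonsemisimple involutory Hopf algebra. The greatest common divisor of these dimensions is studied further in \cite{GHR,Et}. Part (2) below describes its other prime divisors in the almost cocommutative case.

\begin{cor}
Let $H$ be a finite-dimensional almost cocommutative Hopf algebra over $\kk$, for instance a quasitriangular one. Let $G_0(H)$ be its Grothendieck ring and $m$ the greatest common divisor of the dimensions of its projective modules.
\begin{enumerate}
\item If $H$ is not semisimple and its Cartan matrix $C$ is nonsingular, then $p>0$, and both $|\det C|$ and $m$ are powers of $p$.
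\item A prime $\ell\neq p$ divides $m$ if and only if there is a unital ring homomorphism $\chi\colon G_0(H)\to\overline{\ZZ}$ that vanishes on all projective modules and is congruent to $\dim$ modulo a prime of $\overline{\ZZ}$ above $\ell$.
\end{enumerate}
\end{cor}
\begin{proof}
The statement about $\det C$ is Theorem \ref{T:Det}. By \eqref{Order}, $(\det C)[\kk]$ is an integral combination of classes of projective modules. Taking dimensions gives $m\mid\det C$, which proves (1).

In (2), the existence of $\chi$ clearly forces $\ell\mid m$. Conversely, suppose $\ell\mid m$. Apply Theorem \ref{T:Lift} to the maximal ideal $\mathfrak m=\{x\in G_0(H):\ell\mid\dim x\}$. Since $\ker\chi\subset\mathfrak m$, the image $\chi(\mathfrak m)$ is a maximal ideal of $\chi(G_0(H))$. Choose a prime $\mathfrak L$ of $\overline{\ZZ}$ lying over it. Then $\ell\in\mathfrak L$. For every $x\in G_0(H)$ we have $x-(\dim x)[\kk]\in\mathfrak m$, and so $\chi(x)\equiv\dim x\pmod{\mathfrak L}$.
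\end{proof}

\begin{thebibliography}{99}

\bibitem{At} M. F. Atiyah, \emph{Power operations in $K$-theory}, Quart. J. Math. Oxford Ser. (2) \textbf{17} (1966), 165--193.

\bibitem{Be} D. J. Benson, \emph{Lambda and psi operations on Green rings}, J. Algebra \textbf{87} (1984), 360--367.

\bibitem{BEO} D. Benson, P. Etingof and V. Ostrik, \emph{New incompressible symmetric tensor categories in positive characteristic}, Duke Math. J. \textbf{172} (2023), 105--200.

\bibitem{Br} R. Brauer, \emph{On the Cartan invariants of groups of finite order}, Ann. of Math. (2) \textbf{42} (1941), 53--61.

\bibitem{BMTW} M. K. Brown, C. Miller, P. Thompson and M. E. Walker, \emph{Cyclic Adams operations}, arXiv:1601.05072.

\bibitem{Et} P. Etingof, \emph{Frobenius--Perron dimensions of integral $\ZZ_+$-rings and applications}, arXiv:1812.06556.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Mathematical Surveys and Monographs \textbf{205}, Amer. Math. Soc., Providence, RI, 2015.

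\bibitem{EO} P. Etingof and V. Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. \textbf{4} (2004), 627--654.

\bibitem{GHR} D. Grinberg, J. Huang and V. Reiner, \emph{Critical groups for Hopf algebra modules}, arXiv:1704.03778.

\bibitem{Ke} M. Kervaire, \emph{Op\'erations d'Adams en th\'eorie des repr\'esentations lin\'eaires des groupes finis}, Enseign. Math. (2) \textbf{22} (1976), 1--28.

\bibitem{Lo} M. Lorenz, \emph{Representations of finite-dimensional Hopf algebras}, J. Algebra \textbf{188} (1997), 476--505.

\bibitem{MNN} A. Mathew, N. Naumann and J. Noel, \emph{On a nilpotence conjecture of J. P. May}, J. Topol. \textbf{8} (2015), 917--932.

\bibitem{NW} S.-H. Ng and X. Wang, \emph{Hopf algebras of prime dimension in positive characteristic}, Bull. Lond. Math. Soc. \textbf{51} (2019), 459--465.

\end{thebibliography}

\end{document}
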